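\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vol}{\mathsf{Vol}}
\newcommand{\Per}{\mathsf{Per}}
\newcommand{\area}{\mathsf{area}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Ent}{\mathsf{Ent}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\CPI}{C_{\mathsf{PI}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}

\title{Nonconvex Sampling with Bounded Surface Area:\\ Cheeger Suffices, Poincar\'e Does Not}
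\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vempala and Wibisono conjectured that a body in $\R^n$ can be sampled efficiently from a warm start if it satisfies a Poincar\'e inequality and its ratio $\xi$ of surface area to volume is bounded. We disprove the conjecture: such bodies can require $\Omega(2^n)$ membership queries, and no $L^p$ Poincar\'e inequality with $p>1$ is enough. At $p=1$ the answer reverses. We give a multiscale algorithm that samples \emph{every} body with Cheeger constant $\psi$ from an $M$-warm start, to total variation error $\eps$, with $O(M^2\xi^2/(\psi^2\eps))$ expected queries in any dimension. This bound is optimal in all parameters up to logarithmic factors. Under the same assumptions, the ball walk, random walk Metropolis and In-and-Out can need exponential time for every choice of step size.
\end{abstract}

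\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\X\subset\R^n$ be a compact body given by a membership oracle, and let $\pi$ be its uniform distribution. When $\X$ is convex, $\pi$ can be sampled in polynomial time \cite{DFK}. From a warm start in an isotropic convex body, both the ball walk \cite{KLS} and the \textbf{In-and-Out} algorithm \cite{KVZ} use $\tilde O(n^2)$ queries. Convexity plays two roles in these analyses. It rules out bottlenecks, and it ensures that a random step usually stays in the body.

Much less is known without convexity. There are results for star-shaped bodies \cite{CDV} and for certain smooth images of convex bodies \cite{ABGM}. Vempala and Wibisono \cite{VW} replaced the two roles of convexity by two assumptions: a Poincar\'e inequality with constant $\CPI$, and the \emph{volume growth condition} that the $t$-neighborhood of $\X$ has volume at most $\alpha(1+t\beta)^n\Vol(\X)$ for all $t>0$. They proved that \textbf{In-and-Out} then needs $\tilde O(\CPI\,\alpha\beta^2Mn^3)$ expected queries from an $M$-warm start. They conjectured that volume growth can be replaced by a bound on the \emph{outer isoperimetry}
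\[
\xi(\X)=\area(\partial\X)/\Vol(\X).
\]
This would reduce sampling to two basic geometric quantities, and it raises the following question.
\begin{center}
\emph{Do isoperimetry and bounded surface area make sampling tractable?}
\end{center}
We settle this question. The answer depends on the form of isoperimetry.

\paragraph{Poincar\'e versus Cheeger.}
The Poincar\'e inequality and the Cheeger inequality are the $L^2$ and $L^1$ versions of the same statement. They are equivalent for convex bodies, but here they behave very differently. For intuition, ignore factors of $n$ and join two unit rooms by many tubes of width $w$, length $L$ and total cross-section $A$. The tubes have surface area $AL/w$, and following one takes about $L/w$ steps. A Cheeger constant $\psi$ forces $A\gtrsim\psi$, so $L/w\lesssim\xi/\psi$. A Poincar\'e inequality only forces $A\gtrsim L/\CPI$. This allows $A=L=2^{-n}$ and $w=4^{-n}$, and hence $L/w=2^n$. Such a short passage could simply be jumped over. We show that it can be hidden at every scale, at polynomial cost in surface area.

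\paragraph{Multiple scales.}
Even under the Cheeger assumption, every path between two large parts of $\X$ may have to cross tubes of exponentially small width. An algorithm must therefore find the right step size as it goes, using only membership queries and without biasing its output.

\subsection{Algorithm: Nested In-and-Out}

\textbf{In-and-Out} takes a Gaussian step from $x$ to a point $y$, and then tries to return to $\X$ by Gaussian steps from $y$. If too many trials miss, it declares failure. Our algorithm instead stores $y$ on a stack and continues with half the step size.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Nested In-and-Out.}
\textbf{Input:} $x\in\X$, step size $\sigma$, threshold $N$, number of rounds $T$.

\smallskip
Let $\sigma_k=2^{-k}\sigma$, and start with an empty stack. When the stack is $(y_0,\dots,y_{k-1})$, make one of the following \emph{moves}.
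\begin{enumerate}
\item With probability $\frac12$, \textbf{probe}. Draw $y_k\sim\N(x,\sigma^2I)$ if $k=0$, and
\[
y_k\sim\N\big(x+\tfrac14(y_{k-1}-x),\ \tfrac34\sigma_k^2I\big)\quad\text{if }k\ge1 .
\]
Draw up to $N$ points from $\N(y_k,\sigma_k^2I)$. If one lies in $\X$, replace $x$ by the first such point. Otherwise, push $y_k$ onto the stack.
\item With probability $\frac14$, \textbf{pop} the last entry of the stack, if there is one.
\item With probability $\frac14$, do nothing.
\end{enumerate}
A \emph{round} ends after every move that leaves the stack empty. \textbf{Output} $x$ after $T$ rounds.
\end{minipage}}
\end{center}

A failed probe triggers two probes at the next scale on average. The algorithm has no smallest scale and never declares failure. Each trial costs one query and $O(n)$ arithmetic operations.

\subsection{Main results: The complexity of sampling with bounded surface area}

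Let $\Lambda_p$ be the $L^p$ Poincar\'e constant of $\pi$ (Section~\ref{sec:iso}). Thus $\CPI=\Lambda_2^2$, and the Cheeger constant is $\psi(\X)=1/\Lambda_1$. Our first theorem, with $p=2$, disproves the conjecture of \cite{VW}.

\begin{theorem}\label{thm:hard}
Let $p\in(1,2]$ and let $n$ be sufficiently large. There is a family of bodies in $\R^n$ with
\[
\Lambda_p=O(\sqrt n),\qquad \xi(\X)=O\big(n^2/(p-1)\big),
\]
each with a $5$-warm start $\rho_0$, for which the following holds. Any algorithm with total variation error at most $1/10$ on every body in the family makes at least $2^n/40$ expected queries on one of them. This holds even if the algorithm is told $\rho_0$.
\end{theorem}

For $p=2$ these bodies even have log-Sobolev constant $O(n^3)$; see Remark~\ref{rem:lsi}. The next theorem shows that $p=1$ is exactly where the problem becomes tractable.

\begin{theorem}\label{thm:alg}
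Let $\X\subset\R^n$ be any compact body with $\xi(\X)\le\xi$ and $\psi(\X)\ge\psi$, and let $\kappa=\max\{1,\xi/\psi\}$. Let $\eps\in(0,1)$, and let $\rho_0$ be $M$-warm. Run \textbf{Nested In-and-Out} from $x\sim\rho_0$ with
\[
\sigma=\frac1{10\xi},\qquad N=N_0:=2^{28},\qquad T=2\left\lceil\frac{1600M\kappa^2}{\eps}\right\rceil .
\]
Then the output distribution $\rho_T$ satisfies $\TV(\rho_T,\pi)\le\eps$, and
\[
\E[\#\text{ queries}]=O\!\left(\frac{M^2\kappa^2}{\eps}\right).
\]
With $T=\lceil1600M^2\kappa^2/\eps\rceil$, we get $\chi^2(\rho_T\,\|\,\pi)\le\eps$ with $O(M^3\kappa^2/\eps)$ expected queries.
\end{theorem}

The bound does not involve the dimension, the diameter, the volume growth, or any smoothness of the boundary. We have not optimized the constant $N_0$. An isotropic convex body has $\xi\le n$ and $\psi=\Omega(1/\sqrt{\log n})$ \cite{Kla}, so for constant $M$ and $\eps$ we recover the $\tilde O(n^2)$ bound.

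The dependence on $1/\eps$ is polynomial, whereas it is polylogarithmic in \cite{VW}. This cannot be avoided.

\begin{theorem}\label{thm:opt}
Let $\kappa\ge1$, $M\ge320$ and $\eps\in(0,\frac14]$, with $M\kappa/\eps$ sufficiently large. For some $n=\Theta(\log(M\kappa/\eps))$ there is a family of bodies in $\R^n$ with $\xi(\X)=O(\kappa n^2)$ and $\psi(\X)=\Omega(1/\sqrt n)$, each with an $M$-warm start, for which the following holds. Any algorithm with total variation error at most $\eps$ on every body in the family makes $\Omega(M^2\kappa^2/(\eps n))$ expected queries on one of them.
\end{theorem}

Thus the total variation bound in Theorem~\ref{thm:alg} is optimal up to a factor $O(\log^6(M\kappa/\eps))$, whenever $\xi/\psi$ is at least polylogarithmic in $M/\eps$. A change of scale is also necessary.

\begin{theorem}\label{thm:fixed}
For large $n$ there is a body $\X\subset\R^n$ with $\xi(\X)=O(n^2)$ and $\psi(\X)=\Omega(1/\sqrt n)$, a $4$-warm start, and a subset of $\pi$-measure at least $1/4$, for which the following holds. For every step size, the ball walk, Gaussian random walk Metropolis and \textbf{In-and-Out} (with any threshold) reach this subset within $e^{n/300}$ queries with probability $o(1)$.
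\end{theorem}

On this body, \textbf{Nested In-and-Out} reaches constant error with $O(n^5)$ expected queries. Finally, it is enough that $\X$ fills a noticeable part of some unknown body with bounded surface area.

\begin{corollary}\label{cor:env}
Suppose $\psi(\X)\ge\psi$, and $\X\subseteq\Y$ for a compact body $\Y$ with $\Vol(\Y)\le\alpha\Vol(\X)$ and $\xi(\Y)\le\xi$. Let $\kappa=\max\{1,\alpha\xi/\psi\}$. Then $\X$ can be sampled from an $M$-warm start to total variation error $\eps$ with $O(\alpha M^4\kappa^4/\eps^4)$ queries to $\X$ alone. Every body with $(\alpha_0,\beta)$-volume growth has such a $\Y$, with $\alpha=e\alpha_0$ and $\xi=e\alpha_0n\beta$.
\end{corollary}

This covers both bounded surface area and volume growth. It does not imply the theorem of \cite{VW}, which needs only a Poincar\'e inequality and gives high accuracy.

We now describe the earlier ideas that we use. A probe is a step of the proximal sampler \cite{LST,CCSW}, implemented by truncated rejection sampling as in \cite{KVZ}. The stack records a stochastic localization path, in the sense of \cite{CE}. Shrinking the step after a rejection is familiar from delayed rejection \cite{TM} and slice sampling \cite{Neal}. The closest multiscale chain is the Whitney-cube walk of Narayanan, Rajaraman and Srivastava \cite{NRS}, whose analysis requires convexity. Lemma~\ref{lem:conv} is a standard use of a weak Poincar\'e inequality \cite{RW,ALPW}.

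Our hard bodies descend from the classical rooms-and-passages domains \cite{Maz}. Revealing hidden parameters one at a time is standard in oracle lower bounds \cite{CDHS}. Hiding the layers of a locally tree-like random graph is inspired by glued trees \cite{CCD}. Recent polynomial query lower bounds for sampling include those of Vempala \cite{Vem} for convex bodies and of Zhou and Suzuki \cite{ZS} for smooth log-Sobolev densities.

\section{Preliminaries}

\paragraph{Notation and definitions.}
A \emph{body} is a compact set with nonempty interior. A distribution $\rho_0$ is \emph{$M$-warm} if $\rho_0\le M\pi$. An algorithm receives one point drawn from $\rho_0$, bounds on the parameters, and the membership oracle. It computes with real numbers. We write $Z$ for a standard Gaussian vector. All implied constants are absolute.

\subsection{Surface area}

The area of $\partial\X$ may be read as Hausdorff measure or as outer Minkowski content. Our upper bounds use only the perimeter $\Per(\X)$, the total mass of the measure $|\nabla\one_\X|$, which is at most either one. Our hard bodies are finite unions of convex polytopes, and we bound their area by the sum of the areas of the pieces.

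We use the slicing theorem \cite[Theorem~3.103]{AFP}. Let $\Y$ be a body of finite perimeter with unit normal $\nu$, and let $e$ be a unit vector. For almost every $y\in e^\perp$, the set $\{t:y+te\in\Y\}$ agrees up to a null set with a union of $N_e(y)<\infty$ separated intervals, and
\begin{equation}\label{eq:slice}
2\int_{e^\perp}N_e(y)\,\d y=\int|\langle e,\nu\rangle|\,\d|\nabla\one_\Y| .
\end{equation}

\subsection{Isoperimetry}\label{sec:iso}

For $p\in[1,2]$, let $\Lambda_p$ be the least constant such that all smooth $g\colon\R^n\to\R$ satisfy
\[
\inf_{c\in\R}\|g-c\|_{L^p(\pi)}\le\Lambda_p\|\nabla g\|_{L^p(\pi)} .
\]
The constant $1/\Lambda_1$ equals the Cheeger constant $\inf_A\pi(\partial A)/\min\{\pi(A),1-\pi(A)\}$, and $\Lambda_p\le p\Lambda_1$ \cite{BH}. For a convex body, $\Lambda_1$, and hence $\Lambda_p$, is at most a constant times the diameter \cite{LS}.

\subsection{Gaussian hypercontractivity}

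Let $\sT_\rho u(z)=\E\,u(\rho z+\sqrt{1-\rho^2}\,Z)$, and write $\|u\|_q=(\E\,u(Z)^q)^{1/q}$ for $u\ge0$. We need one case of Nelson's inequality \cite{Nel} and one case of Borell's reverse inequality \cite{Bor}:
\begin{equation}\label{eq:hyper}
\|\sT_{1/2}u\|_3\le\|u\|_{3/2},\qquad \|\sT_{1/\sqrt2}\,u\|_{-1/2}\ge\|u\|_{1/4}.
\end{equation}

\section{Analysis of the Nested In-and-Out algorithm}\label{sec:analysis}

Lemma~\ref{lem:rev} shows that a round is reversible and bounds its cost by a quantity $D$. Lemmas~\ref{lem:thin} and~\ref{lem:depth} bound $D$ by the surface area. Lemmas~\ref{lem:key} and~\ref{lem:conv} turn the Cheeger inequality into a mixing bound. The proofs are in Appendix~\ref{app:alg}.

\subsection{Reversibility and cost of a round}

Let $\pi_k(\cdot\mid y)$ be $\N(y,\sigma_k^2I)$ conditioned on $\X$, and let $\ell_k(y)=\Pr(y+\sigma_kZ\in\X)$. A probe at $y_k$ fails with probability
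\[
b_k(y_k)=(1-\ell_k(y_k))^N,
\]
and otherwise redraws $x$ from $\pi_k(\cdot\mid y_k)$. For use in Corollary~\ref{cor:env}, we analyze this chain with arbitrary measurable failure probabilities $b_k\colon\R^n\to[0,1]$.

Under $\P_x$, let $X=x$ and $Y_k=x+B(\sigma_k^2)$, where $B$ is a standard Brownian motion in $\R^n$. By the Brownian bridge formula, $Y_k$ given $Y_0,\dots,Y_{k-1}$ has the law used in the algorithm. Let $U_0,U_1,\dots$ be independent and uniform in $[0,1]$, and define
\[
\tau=\min\{k:U_k>b_k(Y_k)\},\qquad r_k(x)=\P_x(\tau\ge k),\qquad D=\sum_{k\ge0}2^k\int\sqrt{r_k}\,\d\pi .
\]
We write $\P$ and $\E$ when $X\sim\pi$. Define a measure $\mu$ on the states $(x;y_0,\dots,y_{k-1})$ by
\[
\mu(\cdot)=2^k\,\P\big((X;Y_0,\dots,Y_{k-1})\in\cdot\,,\ \tau\ge k\big)\quad\text{on stacks of length }k .
\]
Its total mass is at most $D$, and its restriction to empty stacks is $\pi$.

\begin{lemma}\label{lem:rev}
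Assume $D<\infty$. The kernel $\sP$ of one move is reversible with respect to $\mu$. In a round started from $\pi$, the expected number of moves made from a set $A$ of states is at most $\mu(A)$. The kernel $\sK$ of one round is reversible with respect to $\pi$ and positive semidefinite.
\end{lemma}

\subsection{Bound on the depth of the stack}

Call $x\in\Y$ \emph{thin at scale $s$} if $\Pr(x+sZ\in\Y)<\frac14$. Surface area bounds the volume of thin points at all scales \emph{together}. This is why the algorithm needs no smallest scale.

\begin{lemma}\label{lem:thin}
For every body $\Y$ and every $s_0>0$, with $s_k=2^{-k}s_0$,
\[
\sum_{k\ge0}\frac1{s_k}\Vol\{x\in\Y:x\text{ is thin at scale }s_k\}\le3.2\,\Per(\Y).
\]
\end{lemma}

\begin{lemma}\label{lem:depth}
Let $\X\subseteq\Y$ be bodies, and let $\ell_k^\Y(y)=\Pr(y+\sigma_kZ\in\Y)$. If $b_k\le(1-\ell^\Y_k)^{N_0}$ for all $k$, then
\[
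D\le2+19\,\sigma\,\Per(\Y)/\Vol(\X).
\]
\end{lemma}

\subsection{Convergence under a Cheeger inequality}

Let $\En(f)=\langle f,(I-\sK)f\rangle_{L^2(\pi)}$. The next lemma is the main step. Its proof builds a smooth approximation of $f$ by running the probes until the first success. The gradient of this approximation splits over scales by a martingale identity, and each term is paid for by the moves of the chain at that scale.

\begin{lemma}\label{lem:key}
If $D<\infty$ and $\psi(\X)\ge\psi$, then every bounded measurable $f$ satisfies
\[
\inf_c\|f-c\|_{L^1(\pi)}\le A\sqrt{\En(f)},\qquad\text{where }A=2+\frac{1.9\sqrt D}{\sigma\psi}.
\]
\end{lemma}

\begin{lemma}\label{lem:conv}
In the setting of Lemma~\ref{lem:key}, let $\rho_0$ be $M$-warm. Then $\rho_t=\rho_0\sK^t$ is $M$-warm, and for $t\ge1$,
\[
\chi^2(\rho_t\,\|\,\pi)\le\frac{M^2A^2}t,\qquad \TV(\rho_{2t},\pi)\le\frac{MA^2}t .
\]
\end{lemma}

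\section{Construction of the hard bodies}\label{sec:tubes}

All three lower bounds use one construction. Their proofs, and those of the two lemmas below, are in Appendix~\ref{app:lower}. Let $d=n-1$ and $C=10^6$, and write points as $(t,z)\in\R\times\R^d$.

\subsection{Tube bodies}

For an integer $j\ge0$ and $\lambda\in(0,1]$, define
\[
\phi_{j,\lambda}(a)=C2^{-j}\lfloor2^ja\rfloor+\lambda\big(a-2^{-j}\lfloor2^ja\rfloor\big),\qquad a\in[0,1),
\]
and apply it coordinatewise to $a\in[0,1)^d$. This map cuts the unit cube into cubes of side $2^{-j}$, moves them apart by a factor $C$, and shrinks each by a factor $\lambda$.

A \emph{profile} is a sequence $(j_k,\lambda_k)$, $0\le k\le K$, that begins with $(0,1),(0,1)$ and has $|j_k-j_{k-1}|\le1$. Draw independent \emph{shifts} $\theta_k$ uniformly from $[0,(C-1)2^{-j_k}]^d$, and set
\[
w_k=2^{-\max\{j_{k-1},j_k\}},\qquad t_0=0,\qquad t_k=t_{k-1}+\sqrt d\,w_k .
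\]
Let $\Phi_{t_k}=\theta_k+\phi_{j_k,\lambda_k}$ and $\lambda(t_k)=\lambda_k$, and interpolate both linearly in $t$. The \emph{tube body} is the closure of the union of the curves
\[
\gamma_a(t)=(t,\Phi_t(a)),\qquad a\in[0,1)^d,\quad 0\le t\le t_K .
\]
Its part with $t\in[t_{k-1},t_k]$ is \emph{segment $k$}, and $w_k$ is the \emph{width} of that segment. Segment $1$ is a parallelepiped of volume $\sqrt d$ and diameter $O(\sqrt d)$, which we call the \emph{room}.

\begin{lemma}\label{lem:tubes}
Every tube body has the following properties.
\begin{enumerate}
\item[(a)] The curves $\gamma_a$ have speed at most $5C$, and they carry $\lambda(t)^d\,\d t\,\d a$ to Lebesgue measure on the body.
\item[(b)] Segment $k$ is a union of $w_k^{-d}$ convex polytopes with disjoint interiors and total surface area $O(d^{3/2}\max\{\lambda_{k-1},\lambda_k\}^{d-1})$.
\item[(c)] Each cross-section of segment $k$ is a product of $d$ sets $S\subset\R$, each satisfying $|S\cap I|\le|I|/C+4w_k$ for all intervals $I$.
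\item[(d)] A fixed point with $t\in[t_{k-1},t_k]$ lies in the body with probability at most $(10/C)^d$ over the choice of $\theta_{k-1}$ and $\theta_k$.
\end{enumerate}
\end{lemma}

\subsection{Isoperimetry from a family of curves}

\begin{lemma}\label{lem:curves}
Let $\gamma_a\colon[0,\bar u]\to\X$ be curves of speed at most $5C$, indexed by a probability space with measure $\d a$, where $\sqrt d\le\bar u\le5\sqrt d$. Let $\omega\colon[0,\bar u]\to(0,1]$ equal $1$ on $[0,\sqrt d]$. Suppose the image of $\omega(u)\,\d u\,\d a$ lies between $\frac12$ and $2$ times Lebesgue measure on $\X$. Suppose also that the image of its restriction to $u\le\sqrt d$ is Lebesgue measure on a convex body of diameter $O(\sqrt d)$.
\begin{enumerate}
\item[(a)] If $\omega$ is nonincreasing, then $\Lambda_1=O(\sqrt d)$.
\item[(b)] If $p\in(1,2]$ and $\int\omega^{-1/(p-1)}\,\d u\le10\sqrt d$, then $\Lambda_p=O(\sqrt d)$.
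\end{enumerate}
\end{lemma}

Part (b) allows an exponentially narrow passage, provided that it is exponentially short. Theorem~\ref{thm:hard} fills such a passage with $2^d$ independently shifted segments. Theorem~\ref{thm:fixed} uses tubes that split and merge without narrowing. Theorem~\ref{thm:opt} attaches random mazes to the ends of the tubes.

\section{Discussion and future work}

For bodies with bounded surface area, the Cheeger inequality is the form of isoperimetry that makes sampling possible, and $M^2\xi^2/(\psi^2\eps)$ is the query complexity up to logarithmic factors. The Poincar\'e inequality still makes reflected Brownian motion mix quickly on the bodies of Theorem~\ref{thm:hard}. That process just cannot be simulated with few queries.

Several questions remain. Our algorithm needs a warm start, and Theorem~\ref{thm:opt} shows that polynomial dependence on $M$ cannot be removed without further assumptions. It would be useful to find natural assumptions that remove it. We have not tried to optimize the exponents in Corollary~\ref{cor:env}. Finally, Lemma~\ref{lem:key} uses the fact that the failure of a probe depends on $y_k$ and not on $x$. This is special to uniform distributions, and we leave open the right analogue for general densities.

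\appendix

\section{Proofs for the analysis of Nested In-and-Out}\label{app:alg}

We use one fact repeatedly. Under $\P_x$, the density of $(Y_0,\dots,Y_k)$ has the form
\begin{equation}\label{eq:factor}
\exp\!\big(-\|y_k-x\|^2/(2\sigma_k^2)\big)\times\big(\text{a function of }y_0,\dots,y_k\text{ only}\big),
\end{equation}
because the increments $Y_{i-1}-Y_i$ for $i\le k$ are independent of $Y_k$. Let $\mathcal F_k$ be generated by $(Y_i,U_i)_{i\le k}$. Then under $\P$, the law of $X$ given $\mathcal F_k$ is $\pi_k(\cdot\mid Y_k)$.

\subsection{Proof of Lemma~\ref{lem:rev}}

Under $\mu$, the flow of pushes from length $k$ to length $k+1$ is
\[
\tfrac12\,2^k\,\P\big((X;Y_0,\dots,Y_k)\in\cdot\,,\ \tau>k\big).
\]
The flow of the reverse pops is $\frac14 2^{k+1}$ times the same probability, so the two flows agree. The flow of successful probes at length $k$ is $\frac12 2^k$ times the law of $(X,X',Y_0,\dots,Y_{k-1})$ on $\{\tau=k\}$, where $X'\sim\pi_k(\cdot\mid Y_k)$. Given $\mathcal F_k$, the points $X$ and $X'$ are independent and identically distributed, so this flow is symmetric. Hence $\sP$ is reversible.

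Let $O$ be the set of states with an empty stack. Reversing time, the probability that a round started from $\pi$ is still running at time $i\ge0$ and is in $A$ equals the $\mu$-measure of paths that start in $A$ and first visit $O$ at time $i$. Summing over $i$ gives at most $\mu(A)$. In particular, a round ends almost surely.

Reversing the paths from $O$ to $O$ shows that $\sK$ is reversible. With probability at least $\frac12$ a round consists of one move that changes nothing, so $\sK$ is positive semidefinite. \qed

\subsection{Proof of Lemma~\ref{lem:thin}}

Assume $\Per(\Y)<\infty$, and fix $v\ne0$. On almost every line $t\mapsto y+tv$, the set $\Y$ is a finite union of intervals up to a null set. Consider one of them, of length $l$ in the variable $t$. If $t$ lies in it while $t+s$ and $t-s$ do not, then $s\ge l/2$. Moreover $\sum_{k:\,s_k\ge l/2}1/s_k\le4/l$. So each interval contributes at most $4$ to
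\[
\int\sum_k\frac1{s_k}\one\{x\in\Y,\ x+s_kv\notin\Y,\ x-s_kv\notin\Y\}\,\d t,\qquad x=y+tv .
\]
Integrate over $y\in v^\perp$, with Jacobian $\|v\|$, and apply \eqref{eq:slice}:
\[
\sum_k\frac1{s_k}\Vol\{x\in\Y:x+s_kv\notin\Y,\ x-s_kv\notin\Y\}\le2\int|\langle v,\nu\rangle|\,\d|\nabla\one_\Y| .
\]
Now take $v=Z$. Since $\E|\langle Z,\nu\rangle|\le0.8$, the right side has expectation at most $1.6\,\Per(\Y)$. If $x$ is thin at scale $s_k$, then both points $x\pm s_kZ$ lie outside $\Y$ with probability at least $\frac12$. The claim follows. \qed

\subsection{Proof of Lemma~\ref{lem:depth}}

Fix $x\in\X$. Let $Z_i=(Y_i-x)/\sigma_i$ and $\beta_i(z)=b_i(x+\sigma_iz)$. Then $(Z_i)$ is a stationary Gaussian Markov chain with transition operator $\sT_{1/2}$. By \eqref{eq:hyper} and H\"older's inequality,
\[
\|\sT_{1/2}(\beta_iu)\|_3\le\|\beta_iu\|_{3/2}\le\|\beta_i\|_3\|u\|_3\qquad\text{for all }u\ge0 .
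\]
Applying this for $i=k-1,\dots,0$ gives
\begin{equation}\label{eq:prod}
r_k(x)=\E_x\prod_{i<k}\beta_i(Z_i)\le\prod_{i<k}\|\beta_i\|_3 .
\end{equation}

Suppose $x$ is not thin in $\Y$ at scale $s_i=\sqrt2\,\sigma_i$. Then $E=\{z:x+s_iz\in\Y\}$ has Gaussian measure at least $\frac14$. The function $\ell(z)=\ell_i^\Y(x+\sigma_iz)$ equals $\sT_{1/\sqrt2}\one_E(z)$. So the reverse inequality in \eqref{eq:hyper} gives $\E\,\ell(Z)^{-1/2}\le16$. Using $e^{-u}\le(2eu)^{-1/2}$ and $6e\ge16$,
\[
\|\beta_i\|_3^3\le\E\,e^{-3N_0\ell(Z)}\le\frac{16}{\sqrt{16N_0}}=2^{-12},\qquad\text{so}\qquad\|\beta_i\|_3^{1/2}\le\tfrac14 .
\]
For the other indices we use $\|\beta_i\|_3\le1$. Let $\iota_i(x)$ be the indicator that $x$ is thin at scale $s_i$. Considering the last thin index below $k$, if there is one, \eqref{eq:prod} yields
\[
\sqrt{r_k(x)}\le4^{-k}+\sum_{i<k}\iota_i(x)\,4^{-(k-1-i)} .
\]
Hence $\sum_k2^k\sqrt{r_k(x)}\le2+4\sum_i2^i\iota_i(x)$. Since $2^i=\sqrt2\,\sigma/s_i$, Lemma~\ref{lem:thin} gives
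\[
D\le2+4\sqrt2\cdot3.2\,\sigma\,\Per(\Y)/\Vol(\X)\le2+19\,\sigma\,\Per(\Y)/\Vol(\X). \tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:key}}

\paragraph{(1) The energy as a sum over scales.}
For each state, let $F$ be the expected value of $f(x)$ at the first time $\ge0$ at which the stack is empty. We count the value as $0$ if this never happens. Then $|F|\le\|f\|_\infty$. On empty stacks, $F=f$ and $\sP F=\sK f$. On all other states, $\sP F=F$. Therefore
\begin{equation}\label{eq:trace}
\En(f)=\langle F,(I-\sP)F\rangle_{L^2(\mu)}=\tfrac12\iint\big(F(\zeta)-F(\zeta')\big)^2\,\mu(\d\zeta)\,\sP(\zeta,\d\zeta').
\end{equation}
Define
\begin{gather*}
F_k=F(X;Y_0,\dots,Y_{k-1}),\qquad G_k=\int F(x';Y_0,\dots,Y_{k-1})\,\pi_k(\d x'\mid Y_k),\\
\Delta_k=(F_{k+1}-F_k)\one\{\tau>k\}+(G_k-F_k)\one\{\tau=k\}.
\end{gather*}
Insert the flows from the proof of Lemma~\ref{lem:rev} into \eqref{eq:trace}. Pushes and pops between lengths $k$ and $k+1$ contribute $\frac12 2^k\,\E[(F_{k+1}-F_k)^2;\tau>k]$. Successful probes at length $k$ contribute $\frac12 2^k\,\E[(G_k-F_k)^2;\tau=k]$, since a variance is half the mean squared difference of two independent copies. Thus
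\begin{equation}\label{eq:energy}
\sum_{k\ge0}2^k\,\E\Delta_k^2=2\,\En(f).
\end{equation}

\paragraph{(2) A smooth approximation of $f$.}
For an integer $J\ge0$ and $x\in\R^n$, let
\[
g_J(x)=\E_x\big[G_\tau\one\{\tau\le J\}\big].
\]
The integrand is a bounded function of $(Y_i,U_i)_{i\le J}$ and does not otherwise involve $x$. By \eqref{eq:factor}, $g_J$ is a Gaussian convolution of a bounded function. So it is smooth, and
\begin{equation}\label{eq:score}
\nabla g_J(x)=\E_x\big[G_\tau\one\{\tau\le J\}\,S_J\big],\qquad\text{where }S_k=\frac{Y_k-x}{\sigma_k^2}.
\end{equation}
For $x\in\X$, telescoping gives
\begin{equation}\label{eq:tele}
G_\tau\one\{\tau\le J\}=f(x)+\sum_{k\le J}\Delta_k-F_{J+1}\one\{\tau>J\}.
\end{equation}
By Cauchy--Schwarz and \eqref{eq:energy}, as $J\to\infty$,
\begin{equation}\label{eq:close}
\|g_J-f\|_{L^1(\pi)}\le\sum_k\E|\Delta_k|+\|f\|_\infty\P(\tau>J)\le2\sqrt{\En(f)}+o(1).
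\end{equation}

\paragraph{(3) The gradient.}
Under $\P_x$, the sequence $S_k=B(\sigma_k^2)/\sigma_k^2$ is a mean-zero martingale for $(\mathcal F_k)$, by the Brownian bridge formula. Also $\Delta_k$ is $\mathcal F_k$-measurable. Substituting \eqref{eq:tele} into \eqref{eq:score},
\[
\nabla g_J(x)=\sum_{k\le J}\E_x[\Delta_kS_k]-\E_x\big[F_{J+1}\one\{\tau>J\}S_J\big].
\]
For any unit vector $e$, the variable $\sigma_k\langle S_k,e\rangle$ is a standard Gaussian, with fourth moment $3$. Since $\Delta_k$ vanishes unless $\tau\ge k$, two applications of Cauchy--Schwarz give
\[
|\E_x[\Delta_k\langle S_k,e\rangle]|\le\sigma_k^{-1}\,(\E_x\Delta_k^2)^{1/2}\,(3r_k(x))^{1/4}.
\]
Similarly, the last term has norm at most $\|f\|_\infty\sigma_J^{-1}\sqrt{r_{J+1}(x)}$. Its integral against $\pi$ tends to $0$ because $D<\infty$. Integrating over $x$ and using Cauchy--Schwarz once more,
\[
\|\nabla g_J\|_{L^1(\pi)}\le\frac{3^{1/4}}\sigma\Big(\sum_k2^k\,\E\Delta_k^2\Big)^{1/2}D^{1/2}+o(1)\le\frac{1.9\sqrt D}\sigma\sqrt{\En(f)}+o(1).
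\]
Apply the Cheeger inequality to $g_J$, add \eqref{eq:close}, and let $J\to\infty$. \qed

\subsection{Proof of Lemma~\ref{lem:conv}}

By reversibility, $u_t=\d\rho_t/\d\pi=\sK^tu_0$, so $0\le u_t\le M$. Let $V_t=\Var_\pi(u_t)=\chi^2(\rho_t\,\|\,\pi)$, and let $c_t\in[0,M]$ be a median of $u_t$. Lemma~\ref{lem:key} gives
\[
V_t\le\|u_t-c_t\|_{L^2(\pi)}^2\le M\|u_t-c_t\|_{L^1(\pi)}\le MA\sqrt{\En(u_t)} .
\]
Since $0\preceq\sK\preceq I$, we have $V_t-V_{t+1}\ge\En(u_t)\ge V_t^2/(MA)^2$. So $1/V_t$ grows by at least $(MA)^{-2}$ in each round, and $V_t\le M^2A^2/t$.

The sequence $\En(u_t)=\langle u_0,\sK^{2t}(I-\sK)u_0\rangle$ is nonincreasing. Hence $t\,\En(u_{2t})\le V_t-V_{2t}\le M^2A^2/t$. Since $u_{2t}$ has mean $1$,
\[
\TV(\rho_{2t},\pi)=\tfrac12\|u_{2t}-1\|_{L^1(\pi)}\le\|u_{2t}-c_{2t}\|_{L^1(\pi)}\le A\sqrt{\En(u_{2t})}\le MA^2/t. \tag*{\qed}
\]

\subsection{Proofs of Theorem~\ref{thm:alg} and Corollary~\ref{cor:env}}

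\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Lemma~\ref{lem:depth} with $\Y=\X$ gives $D\le4$. Hence $A\le2+38\xi/\psi\le40\kappa$, and both error bounds follow from Lemma~\ref{lem:conv}. Every round starts from an $M$-warm distribution, so by Lemma~\ref{lem:rev} it has at most $4M$ moves in expectation. The expected number of queries is therefore at most $4N_0MT$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:env}]
Run the algorithm with
\[
\sigma=1/(10\alpha\xi),\qquad T=2\lceil1600M\kappa^2/\eps\rceil,\qquad N=\lceil4\alpha N_0MT/\eps\rceil,
\]
and stop it after $4NMT/\eps=O(\alpha M^4\kappa^4/\eps^4)$ queries.

We compare it with an ideal chain. In that chain, a failed probe is \emph{rescued} with probability $1-(1-\ell_k^\Y(y_k))^{N_0}\le N_0\ell_k^\Y(y_k)$, by drawing $x$ exactly from $\pi_k(\cdot\mid y_k)$. The ideal chain has $b_k=(1-\ell_k)^N(1-\ell_k^\Y)^{N_0}$, so $D\le4$ by Lemma~\ref{lem:depth}. As above, its error is at most $\eps$. By Markov's inequality, it exceeds the query budget with probability at most $\eps$.

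By Lemma~\ref{lem:rev}, the expected number of rescues in a round started from $\pi$ is at most
\[
\sum_k2^k\,\E\Big[N_0\,\ell_k^\Y(Y_k)\,(1-\ell_k(Y_k))^N\prod_{i<k}b_i(Y_i)\Big].
\]
Here $Y_k$ has density $\ell_k/\Vol(\X)$, and $\ell_k(1-\ell_k)^N\le1/N$. By \eqref{eq:factor}, the law of $(Y_i)_{i<k}$ given $Y_k$ does not depend on the law of $X$. So the sum is at most
\[
\frac{\alpha N_0}N\sum_k2^k\,\E'\prod_{i<k}b_i(Y_i),
\]
where under $\E'$ the point $X$ is uniform in $\Y$. Lemma~\ref{lem:depth}, with $\Y$ in place of $\X$, bounds the last sum by $4$. Hence a rescue occurs in $T$ rounds with probability at most $4\alpha N_0MT/N\le\eps$. Without a rescue the two chains agree. The total error is at most $3\eps$, and we rescale $\eps$.

For the last claim, let $\X_t$ be the $t$-neighborhood of $\X$ and let $t_*=1/(n\beta)$. By the coarea formula, $\int_0^{t_*}\Per(\X_t)\,\d t\le\Vol(\X_{t_*})\le e\alpha_0\Vol(\X)$. So $\Y=\X_t$ works for some $t\le t_*$.
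\end{proof}

\section{Proofs of the lower bounds}\label{app:lower}

\subsection{Proof of Lemma~\ref{lem:tubes}}

We have $\phi_{j,\lambda}(a)-Ca\in[-C2^{-j},0]^d$. Hence, on segment $k$,
\begin{equation}\label{eq:near}
\|\Phi_t(a)-Ca\|_\infty\le2Cw_k,\qquad\|\partial_t\Phi_t(a)\|_\infty\le4C/\sqrt d .
\end{equation}
Each coordinate of $\Phi_t$ is strictly increasing, and is affine with slope $\lambda(t)$ on dyadic intervals of length $w_k$. This proves (a).

Each dyadic cube of side $w_k$ sweeps out a convex polytope. Let $\lambda=\max\{\lambda_{k-1},\lambda_k\}$. The polytope has two end faces of area at most $(\lambda w_k)^d$. By \eqref{eq:near}, each of its other $2d$ faces has area $O((\lambda w_k)^{d-1}\sqrt d\,w_k)$. This proves (b).

If a coordinate of $\Phi_t(a)$ lies in $I$, then by \eqref{eq:near} the same coordinate of $a$ lies in an interval of length $|I|/C+4w_k$. Since $\lambda(t)\le1$, this proves (c).

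For (d), the cross-section is a fixed product set translated by $(1-s)\theta_{k-1}+s\theta_k$ for some $s\in[0,1]$. Condition on the shift with the smaller coefficient. The other term is uniform on a cube of side at least $(C-1)w_k/2$. By (c), each coordinate independently lands in its factor with probability at most $1/C+8/(C-1)\le10/C$. \qed

\subsection{Proof of Lemma~\ref{lem:curves}}

Let $p=1$ in case (a). For smooth $g$, put $v(u,a)=g(\gamma_a(u))$ and $v_0(u,a)=v(0,a)$. In this proof, norms are $L^p$ norms for $\omega\,\d u\,\d a$. Let $\Gamma$ be the norm of $\|\nabla g(\gamma_a(u))\|$, so that $\|\partial_uv\|\le5C\Gamma$. We claim that
\begin{equation}\label{eq:hardy}
\|v-v_0\|\le10\sqrt d\,\|\partial_uv\| .
\end{equation}
In case (a), this follows from $|v-v_0|\le\int_0^u|\partial_uv|$, Fubini's theorem, and the bound $\int_u^{\bar u}\omega\le\bar u\,\omega(u)$. In case (b), H\"older's inequality gives $|v-v_0|^p\le(10\sqrt d)^{p-1}\int|\partial_uv|^p\omega\,\d u$, and we integrate this.

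Let $\|\cdot\|_*$ be the norm restricted to $u\le\sqrt d$. By the Poincar\'e inequality for convex bodies, $\|v-c\|_*=O(\sqrt d)\,\Gamma$ for some constant $c$. Since $v_0$ does not depend on $u$,
\[
\|v_0-c\|\le5\|v_0-c\|_*\le5\|v-c\|_*+5\|v-v_0\|=O(\sqrt d)\,\Gamma .
\]
With \eqref{eq:hardy}, this gives $\|v-c\|=O(\sqrt d)\,\Gamma$. Passing to Lebesgue measure on $\X$ costs a constant factor. \qed

\subsection{Proof of Theorem~\ref{thm:hard}}

Let $J=\lceil dp/(p-1)\rceil$, and let $\X$ be the tube body with profile
\[
(0,1),(0,1),(1,1),\dots,(J,1),\ \underbrace{(J,\tfrac12),\dots,(J,\tfrac12)}_{2^d\text{ times}},\ (J,1),(J-1,1),\dots,(0,1),(0,1).
\]

\paragraph{(1) Geometry.}
The widths sum to at most $5$, so $\sqrt d\le\Vol(\X)\le5\sqrt d$. Thus the uniform distribution $\rho_0$ on the room is $5$-warm, and the last segment has $\pi$-measure at least $1/5$.

Let $\omega=\lambda^d$. Then $\omega\ge2^{-d}$, and $\omega<1$ only on an interval of length $(2^d+1)2^{-J}\sqrt d$. Therefore
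\[
\int\omega^{-1/(p-1)}\le5\sqrt d+2^{\,d+1-J+d/(p-1)}\sqrt d\le7\sqrt d ,
\]
and Lemma~\ref{lem:curves}(b) gives $\Lambda_p=O(\sqrt d)$.

By Lemma~\ref{lem:tubes}(b), each of the $2^d-1$ segments with $\lambda\equiv\frac12$ has area $O(d^{3/2}2^{-d})$. Each of the other $O(J)$ segments has area $O(d^{3/2})$. So $\xi(\X)=O(dJ)=O(n^2/(p-1))$. These bounds hold for all shifts.

\paragraph{(2) Queries.}
Give the algorithm $\theta_0$ and $\theta_1$, which determine $\rho_0$. Fix its random bits, including those used to draw the initial point. Stop it after $Q=2^d$ queries, and treat its output as query number $Q+1$.

Consider a modified run in which the $i$th query $(t,z)$ is answered truthfully if $t\le t_{i+1}$, and is answered ``no'' otherwise. By induction, the $i$th query of this run depends only on $\theta_0,\dots,\theta_i$. If it has $t_{i+1}<t\le t_K$, then it lies over a segment $k\ge i+2$, and it is independent of $\theta_{k-1}$ and $\theta_k$. By Lemma~\ref{lem:tubes}(d), the probability that some such query lies in $\X$ is at most $(Q+1)(10/C)^d=o(1)$. Outside this event, the modified run is the true run. Its output is then not in the last segment, because $K-1>Q+2$.

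Now suppose the algorithm makes at most $Q/20$ expected queries on every body. Then it is stopped early with probability at most $1/20$. So for some choice of shifts, its output lies in the last segment with probability at most $1/20+o(1)$. Its error on that body exceeds $1/10$. \qed

\begin{remark}\label{rem:lsi}
For $p=2$, these bodies have log-Sobolev constant $O(n^3)$. Indeed, each convex piece in Lemma~\ref{lem:tubes}(b) has diameter $O(\sqrt d)$, and hence log-Sobolev constant $O(d)$ \cite{KLM}. Each piece has $\pi$-measure at least $2^{-O(d^2)}$. Splitting the entropy into the parts within and between pieces gives
\[
\Ent_\pi(g^2)\le O(d)\,\E_\pi\|\nabla g\|^2+O(d^2)\,\E_\pi g^2 .
\]
Apply this to $\bar g=g-\E_\pi g$. Then use $\CPI=O(d)$ and Rothaus's inequality $\Ent_\pi(g^2)\le\Ent_\pi(\bar g^2)+2\Var_\pi(g)$ \cite{Rot}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:opt}}

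Set
\[
\delta=80\eps/M\le\eps/4 ,
\]
and let $H=2^J$ be the least power of two with $H\ge\kappa/\delta$. Let $d=5J$, $w=1/H$, $R=2Cw$ and $\lambda=\delta^{1/d}\in[\frac12,1]$. Below, $o(1)$ refers to $H\to\infty$.

\paragraph{(1) Construction.}
Take the tube body with profile $(0,1),(0,1),(1,1),\dots,(J,1),(J,\lambda)$. It has $t_K=2\sqrt d$. Let $\Tr$ be its part with $t<t_K$. At $t=t_K$ it ends in $H^d$ cubes of side $\lambda w$, which we call \emph{doors}. Each \emph{block} $Rb+[0,R]^d$, for $b\in\{0,\dots,H/2-1\}^d$, contains $W=2^d=H^5$ doors. Relative to the block, their corners are $\theta_K+Cw\{0,1\}^d\subset[0,R-w]^d$.

Form a random multigraph with layers $0,\dots,H$ of $W$ vertices each. Join consecutive layers by two independent uniform perfect matchings, colored $1$ and $2$. There are at most $4^d$ vertices and at most $4^d$ edges. The vertices of layer $0$ have the door corners as their positions. Every other vertex $v$ has an independent uniform position $z_v\in[0,R-w]^d$.

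Place the cube $z_v+[0,\lambda w]^d$ in the hyperplane $t=t_K$ if the layer of $v$ is even, and in the hyperplane $t=t_K+\sqrt d\,w$ if it is odd. The \emph{prism} of an edge $uv$ is the convex hull of the two cubes. At a fraction $s$ of the way from $u$ to $v$, its cross-section is
\[
(1-s)z_u+sz_v+[0,\lambda w]^d .
\]
The \emph{maze} is the union of all prisms. The body $\X$ is the tube body together with a translate of this same maze in every block.

Call $\X$ \emph{good} if
\begin{enumerate}
\item[(G1)] the positions of distinct vertices are at $\ell_\infty$-distance at least $R/100$, and
\item[(G2)] prisms of edges with no common endpoint are disjoint.
\end{enumerate}
Doors are at distance $R/2$ from each other, and any other pair violates (G1) with probability at most $32^{-d}$. So (G1) fails with probability at most $2^{-d}$.

Suppose (G1) holds and the prisms of disjoint edges $uv$ and $u'v'$ meet, where $u,u'$ are in even layers. Then for some $s$,
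\[
\|(1-s)(z_u-z_{u'})+s(z_v-z_{v'})\|_\infty\le w ,
\]
and (G1) forces $s\ge1/200$. The left side is $2R$-Lipschitz in $s$. So it is at most $3w$ at one of at most $2C$ fixed grid points in $[1/200,1]$. At each grid point, this has probability at most $(1200/(2C-1))^d$ over $z_v$. A union bound over $16^d$ pairs of edges shows that $\X$ is good with probability $1-o(1)$. Our family consists of the good bodies.

\paragraph{(2) Geometry.}
Let $\X$ be good. Pairwise adjacent edges of a bipartite multigraph share an endpoint, so almost every point lies in at most four prisms. Over all blocks there are $2H^{d+1}$ prisms, and their volumes sum to $2\delta\sqrt d$. Hence $\sqrt d\le\Vol(\X)\le5\sqrt d$ and $\pi(\Tr)\ge1-2\delta$.

Each prism has area $O(d^{3/2}\lambda^{d-1}w^d)$. Their total area is thus $O(d^{3/2}H\delta)=O(d^{3/2}\kappa)$. The tube body has area $O(d^{3/2}J)$. So $\xi(\X)=O(\kappa d^2)$.

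Choose a color uniformly at random. Continue each curve $\gamma_a$ from its door along the edges of that color up to layer $H$, keeping its offset within the cubes. Parametrize it by the total distance traveled in the $t$ direction, so that $\bar u=3\sqrt d$. Its speed is at most $5C$. Let $\omega=\lambda(t)^d$ in the tube body and $\omega=\delta$ afterwards. The image measure is Lebesgue measure on $\Tr$, plus half the sum of the Lebesgue measures on the prisms. Since $\omega$ is nonincreasing, Lemma~\ref{lem:curves}(a) gives $\psi(\X)=\Omega(1/\sqrt d)$.

\paragraph{(3) The warm start.}
With probability $4\eps$, use a \emph{maze start}: choose a uniform block, a uniform edge between layers $H/4$ and $3H/4$, and a uniform point in its prism. Otherwise, choose a uniform point in the room. The prisms of these middle edges have volumes summing to $\delta\sqrt d$. So the density of $\rho_0$ with respect to $\pi$ is at most $\max\{5,\,4\eps\cdot20/\delta\}=M$.

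An algorithm with error at most $\eps$ outputs a point outside $\Tr$ with probability at most $\eps+2\delta\le3\eps/2$. So, given a maze start, it outputs a point of $\Tr$ with probability at least $5/8$.

Let $Q=\lfloor cH^2/\log H\rfloor$ for a small constant $c>0$, and count the output as a query. We prove the following claim below.
\begin{quote}
\emph{From a maze start, with probability $1-o(1)$ over the body and the run, none of the first $Q+1$ queries lies in $\Tr$.}
\end{quote}
Given the claim, on some good body the algorithm makes more than $Q$ queries with probability at least $1/2$ after a maze start. Its expected number of queries is then at least $2\eps Q=\Omega(M^2\kappa^2/(\eps n))$, as required.

\paragraph{(4) A simulator.}
Reveal to the algorithm the starting block, and the positions and layer parities of the endpoints of the starting edge. These two vertices are \emph{seen}, and the edge is \emph{revealed}. \emph{Opening} a seen vertex reveals its three other edges, in random order, and the positions of their other endpoints, which become seen. Layer numbers are not revealed.

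The simulator answers ``no'' to a query outside the slab $t_K\le t\le t_K+\sqrt d\,w$ or outside all blocks. Otherwise, it translates the query to $(t,z)$ with $z\in[0,R]^d$. If some seen, unopened vertex $u$ has $\|z-z_u\|_\infty<R/200$, it opens the earliest such vertex. It then answers ``yes'' exactly when $(t,z)$ lies in the prism of a revealed edge.

We \emph{abort} if an opening leads to a vertex that is already seen, or to layer $0$ or $H$. Until then, the revealed edges form a tree with at most $3Q+5$ vertices.

\paragraph{(5) Aborting is unlikely.}
Given the revealed edges, each unrevealed edge at a vertex leads to a uniform vertex among the $W-O(Q)$ that are still free in its matching. So the probability that some opening leads to a seen vertex is $O(Q^2/W)=o(1)$. The same bound holds for the event that, at the end, an unrevealed edge joins two seen vertices.

Up to this error, and until layer $0$ or $H$ is reached, we can couple the simulation with one on the infinite $4$-regular tree. In that tree the positions are independent and uniform, and at each vertex two edges go up a layer and two go down. The view of the algorithm is then independent of which edges go up.

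Condition on the explored subtree. Along a path leaving the starting edge, the layer increments $\chi_i\in\{\pm1\}$ form a Markov chain with $\E[\chi_{i+1}\mid\chi_i]=\chi_i/3$. Indeed, two of the three remaining edges continue in the same direction. The variables $\chi_{i+1}-\chi_i/3$ are bounded martingale differences, and their partial sums equal $\frac23\sum\chi_i$ up to an additive constant. There are $O(Q)$ paths, each of length at most $Q+1$. By Azuma's inequality, some path changes layer by $H/4$ with probability at most
\[
O(Q)\exp\big(-\Omega(H^2/Q)\big)=o(1),
\]
if $c$ is small enough. So we abort with probability $o(1)$.

\paragraph{(6) Wrong answers are unlikely.}
Condition on the whole graph, and on an unaborted simulation up to the moment when a given query is answered. The shifts, and the positions of the unseen vertices outside layer $0$, are still independent with their original laws. In particular, the position of each unseen vertex, including each door, is uniform on a cube of side at least $(C-1)w$.

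The answer is wrong only if the query lies in $\Tr$ or in the prism of an unrevealed edge $uv$. The first event has probability at most $(10/C)^d$, by Lemma~\ref{lem:tubes}(d). For the second, name the endpoints so that the query is at a fraction $s\le\frac12$ of the way from $u$ to $v$.
\begin{itemize}
\item If $u$ is unseen, then $z_u$ must lie in a cube of side $2w$ determined by $z_v$ and the query. This has probability at most $(2/(C-1))^d$.
\item If $u$ is seen, then it is unopened. By step (5) we may assume that $v$ is unseen. Under (G1), at most one vertex is within distance less than $R/200$ of $z$, and it would have been opened if it were $u$. So $R/200\le\|z-z_u\|_\infty\le sR+w$, which forces $s\ge1/250$. Then $z_v$ must lie in a given cube of side $250w$. This has probability at most $(250/(C-1))^d$.
\end{itemize}
Take a union bound over $Q+1\le2^d$ queries and $4^d$ edges. With probability $1-o(1)$, the simulated run is the true run and no query lies in $\Tr$. This proves the claim. \qed

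\subsection{Proof of Theorem~\ref{thm:fixed}}

Take the tube body with profile
\[
(0,1),(0,1),(1,1),\dots,(d,1),(d-1,1),\dots,(0,1),(0,1)
\]
and any shifts. Here $\lambda\equiv1$ and $\Vol(\X)\le4\sqrt d$. Lemmas~\ref{lem:tubes} and~\ref{lem:curves}(a) give $\xi(\X)=O(d^2)$ and $\psi(\X)=\Omega(1/\sqrt d)$. Start uniformly in the room, and let the target subset be the last segment.

In each iteration, each of the three walks stays at $x$ or moves to a queried candidate in $\X$, from a list $x+s\zeta_1,x+s\zeta_2,\dots$. Given the earlier iterations, each $\zeta_i$ has density at most $n$ times the standard Gaussian density. For Metropolis, and for \textbf{In-and-Out} with step variance $s^2/2$, each $\zeta_i$ is standard Gaussian. For the ball walk with radius $s\sqrt n$, the density ratio is $O(\sqrt n)$ by Stirling's formula. Within $Q=e^{n/300}$ queries, only the first $Q$ candidates of the first $Q$ iterations matter.

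If $s<2^{3-d}$, the expected total movement in $t$ is at most $nQ^2s=o(1)$. Reaching the last segment requires a movement of at least $\sqrt d$.

Suppose $s\ge2^{3-d}$, and let $t_*=t_{d+1}$ be the midpoint of the body. Fix $x$ with first coordinate at most $t_*$. We bound the probability that $x+sZ$ lands in $\X\cap\{t>t_*\}$. Beyond $t_*$, the segment of width $w$ begins at $t_*+\sqrt d\,(w-2^{-d})$.
\begin{itemize}
\item Landing in a segment with $w>s/4$ requires $Z_1\ge\sqrt d/8$. This has probability at most $e^{-d/128}$.
\item Suppose $Z_1$ selects a segment with $w\le s/4$. The density of $\N(0,s^2)$ is at most $0.4/s$, and its superlevel sets are intervals. Integrating Lemma~\ref{lem:tubes}(c) over these sets, each of the other $d$ coordinates lands in its factor with probability at most $1/C+1.6w/s\le\frac12$.
\end{itemize}
So the walk crosses $t_*$ with probability at most $nQ^2(e^{-d/128}+2^{-d})=o(1)$. \qed

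\end{document}
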